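# Thermal Operations with Quantum Feedback and Their Exact Work Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Gour, and Wilde determined the single-shot work of formation and extractable work for a system controlled with quantum feedback. Their optimal schemes belong to an axiomatic class of channels, and they left open whether physical interactions attain the bounds. We answer this question for feedback implemented by an energy-conserving unitary on the system, a finite bath, and a finite link from the controller. The unitary must leave system and bath exactly in equilibrium whenever the feedback is uninformative. With a battery that is returned, such schemes reproduce precisely the time-covariant members of the axiomatic class, to arbitrary accuracy and at no work cost. We then determine the exact single-shot work cost of every state conversion, in both the axiomatic and the unitary model. The earlier bounds are attained with no correction term for stationary states, and are replaced by tighter, attainable bounds for states with energy coherence. The second law with quantum feedback is attained for all states with a clock of sublinear free energy. The proof rests on a dilation theorem for unitaries with unitary partial transpose.

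***Introduction***—Maxwell's demon turns knowledge of a system into work, and the second law with feedback fixes the exchange rate [2,3]. When the knowledge is classical, the mechanism is clear. The controller reads its record and selects a thermal operation, that is, an energy-conserving interaction with a heat bath [4–6].

Ji, Gour, and Wilde [1] extended the theory to controllers whose side information is quantum and is fed back coherently. They introduced quantum-feedback-assisted Gibbs-preserving operations (QFGOs). Under these, they found the exact single-shot costs of state formation and work extraction, bounds for general conversion, and an asymptotic second law. QFGOs are defined by what they may not do, and no interaction realizing them is specified. Reference [1] poses the feasibility of its bounds, and the formulation of thermal operations with quantum feedback, as open problems.

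There is reason to doubt feasibility. Even without a memory, Gibbs-preserving maps outperform thermal operations [7]. A gap remains under time covariance [8], and some covariant maps are expensive to implement exactly [9].

The closest constructive results concern erasure with a quantum memory [10–12]. Those protocols act jointly on system and memory. They constrain the memory's final state instead of imposing Kelvin's principle for every possible feedback, and their single-shot costs carry error-dependent corrections. The recent extension of conditional athermality to channels [13] is again axiomatic.

In this paper, we define thermal operations with quantum feedback and determine their power. We improve on Ref. [1] in three ways:

- We solve general single-shot conversion exactly.
- We realize the optimal covariant schemes by energy-conserving unitaries, with no additional work.
- We identify the tighter limits that energy conservation imposes on coherent states.

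Proofs are in the appendices.

***Framework***—All spaces are finite dimensional, and $\beta>0$ is fixed. A system $S$ has Hamiltonian $H_S$ and Gibbs state $\gamma_S$. It is transformed into $S'$, with Gibbs state $\gamma'_{S'}$, while the controller's memory changes from $M$ to $M'$. A QFGO [1] is a channel

$$\mathcal N_{SM\to S'M'}=\mathcal F_{SL\to S'}\circ\mathcal E_{M\to LM'} \tag{1}$$

whose control operation obeys Kelvin's principle, $\mathcal F[\gamma_S\otimes(\cdot)_L]=\gamma'_{S'}\operatorname{Tr}[\cdot]$. The processing $\mathcal E$ of the memory is unrestricted.

We keep Eq. (1) and require $\mathcal F$ to arise from an interaction.

**Definition.** The channel (1) is a *quantum-feedback-assisted thermal operation* (QFTO) if $\mathcal F[\cdot]=\operatorname{Tr}_{B'L}[U((\cdot)\otimes\gamma_B)U^\dagger]$ for baths $B,B'$ and a unitary $U:SBL\to S'B'L$ satisfying

$$U(H_S+H_B+H_L)=(H_{S'}+H_{B'}+H_L)U, \tag{2}$$

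$$\operatorname{Tr}_L\!\big[U(\gamma_S\otimes\gamma_B\otimes X_L)U^\dagger\big]=\gamma'_{S'}\otimes\gamma_{B'}\operatorname{Tr}[X_L]\quad\text{for all }X_L. \tag{3}$$

Equation (3) extends Kelvin's principle to the bath. Whatever the controller sends, uninformative feedback can neither drive the system nor heat or cool the bath. A trivial link gives ordinary thermal operations. A link that acts only as a classical control gives the conditioned thermal operations of Ref. [6].

Call a map *covariant* if it intertwines the time evolutions generated by $H_S$ and $H_{S'}$, with the memory left unevolved. Let $\mathcal P$ be the pinching onto the eigenspaces of $H_S$, and $\mathcal P'$ that for $H_{S'}$. Call $\rho_{SM}$ *stationary* if $\mathcal P[\rho_{SM}]=\rho_{SM}$. Every state is stationary when $H_S$ is trivial.

We placed no restriction on $H_L$, but the link cannot make use of it.

**Proposition 1.** *Equations (2) and (3) imply $[U,H_L]=0$. Consequently, every QFTO is a covariant QFGO.*

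Work is counted as in Ref. [1]. A battery has a trivial Hamiltonian and is in a pure state. Replacing a battery $S_0$ by a battery $S_1$ costs $\beta^{-1}\ln(|S_0|/|S_1|)$. Errors are measured by the generalized trace distance

$$\delta(\tau,\rho)=\tfrac12\|\tau-\rho\|_1+\tfrac12\left|\operatorname{Tr}\tau-\operatorname{Tr}\rho\right|.$$

For $\varepsilon\in[0,1)$, let $W^\varepsilon_{\rm GO}(\rho\to\rho')$ be the infimum cost over QFGOs with

$$\delta\big(\mathcal N[|0\rangle\langle0|_{S_0}\otimes\rho_{SM}],\ |0\rangle\langle0|_{S_1}\otimes\rho'_{S'M'}\big)\le\varepsilon .$$

Let $W^\varepsilon_{\rm TO}(\rho\to\rho')$ be the corresponding infimum over QFTOs at error $\varepsilon+\eta$, in the limit $\eta\downarrow0$. This limit plays the role of the usual closure of thermal operations. It would not change $W^\varepsilon_{\rm GO}$ (Appendix D).

We use three results recorded in Ref. [1]. The companion paper cited there was not available to us.

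- **(R1)** A channel $\mathcal N$ is a QFGO if and only if some channel $\mathcal E_{M\to M'}$ satisfies $\operatorname{Tr}_{S'}\circ\mathcal N=\operatorname{Tr}_S\otimes\mathcal E$ and $\mathcal N[\gamma_S\otimes\cdot]=\gamma'_{S'}\otimes\mathcal E[\cdot]$.
- **(R2)** $W_{\rm GO}^{\varepsilon+\varepsilon'}(\rho\to\rho')\le W_{\rm GO}^{\varepsilon}(\rho\to\rho'')+W_{\rm GO}^{\varepsilon'}(\rho''\to\rho')$.
- **(R3)** For $\varepsilon\in(0,1)$, we have $\frac{\beta}{n}W^\varepsilon_{\rm GO}(\rho^{\otimes n}\to\rho'^{\otimes n})\to I(\rho'\|\gamma')-I(\rho\|\gamma)$, where $I(\rho\|\gamma)=D(\rho_{SM}\|\gamma_S\otimes\rho_M)$.

***Unitary realization of quantum feedback***—Our first main result is that, once a battery may be borrowed, covariance is the only difference between the two models.

**Theorem 2.** *A channel $\mathcal N_{SM\to S'M'}$ is a covariant QFGO if and only if, for every $\eta>0$, there are a battery $K$ and a QFTO $\widetilde{\mathcal N}_{KSM\to KS'M'}$ with*

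$$\tfrac12\big\|\widetilde{\mathcal N}[|0\rangle\langle0|_K\otimes\cdot]-|0\rangle\langle0|_K\otimes\mathcal N[\cdot]\big\|_\diamond\le\eta . \tag{4}$$

*If $H_S$ and $H_{S'}$ are trivial, every QFGO is realized with $\eta=0$.*

The battery has the same dimension before and after, so no work is consumed. Equations (2) and (3) hold exactly for every $\eta$. The theorem is compatible with Refs. [8,9], because the link can absorb entropy even though it cannot drive an equilibrium system.

The difficulty lies in Eq. (3). Within an energy shell, it says that $U$ is *biunitary*: both $U$ and its partial transpose $U^\Gamma$ on system and bath are unitary [16].

For trivial Hamiltonians, the Stinespring isometry of $\mathcal F$ has an isometric partial transpose [17]. An arbitrary completion to a unitary loses this property, however. In the related setting of quantum magic squares, dilations that enlarge only the link need not exist [18]. We show that enlarging both factors always suffices.

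**Lemma 3 (Biunitary dilation).** *Let $C:A\otimes L\to A\otimes L'$ satisfy $\|C\|_\infty\le1$ and $\|C^\Gamma\|_\infty\le1$, where $\Gamma$ transposes $A$. Let $\hat A\supseteq A$ and $\hat L\supseteq L,L'$ each have dimension at least $6|A|(|L|+|L'|)$. Then $C$ is the block from $A\otimes L$ to $A\otimes L'$ of a biunitary on $\hat A\otimes\hat L$.*

Both norm conditions are necessary, so the lemma characterizes the blocks of biunitaries. It is the analogue of Halmos's unitary dilation of a contraction [19].

***Single-shot conversion with quantum feedback***—Write $\mathcal A\le\mathcal B$ when $\mathcal B-\mathcal A$ is completely positive. Define $J^\varepsilon(\rho\to\rho')$ as the infimum of $\ln t$ over $t>0$, completely positive maps $\mathcal T_{SM\to S'M'}$, and channels $\mathcal E_{M\to M'}$ such that

$$\operatorname{Tr}_{S'}\circ\mathcal T\le\operatorname{Tr}_S\otimes\mathcal E, \tag{5a}$$

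$$\mathcal T[\gamma_S\otimes\cdot]\le t\,\gamma'_{S'}\otimes\mathcal E[\cdot], \tag{5b}$$

$$\delta(\mathcal T[\rho],\rho')\le\varepsilon. \tag{5c}$$

Define $J^\varepsilon_{\rm cov}$ by also requiring $\mathcal T$ to be covariant, with $\inf\emptyset=+\infty$. For fixed $t$, each is a semidefinite feasibility problem. The use of trace-nonincreasing maps follows Faist and Renner [20], who treat the case without feedback.

**Theorem 4.** *For every $\varepsilon\in[0,1)$ and all states $\rho_{SM}$ and $\rho'_{S'M'}$,*

$$W^\varepsilon_{\rm GO}(\rho\to\rho')=\beta^{-1}J^\varepsilon(\rho\to\rho'),\qquad W^\varepsilon_{\rm TO}(\rho\to\rho')=\beta^{-1}J^\varepsilon_{\rm cov}(\rho\to\rho'). \tag{6}$$

*If $\rho'$ is stationary, then*

$$W^\varepsilon_{\rm TO}(\rho\to\rho')=W^\varepsilon_{\rm GO}(\mathcal P[\rho]\to\rho'). \tag{7}$$

The first equality replaces the upper and lower bounds of Ref. [1] for general conversion. Equation (7) shows that, between stationary states, the axiomatic cost is exactly the cost under unitary feedback. There is no $\ln(1/\varepsilon)$ term and no dependence on dimension in this comparison.

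***State formation and work extraction***—For a trivial initial state, $\mathcal T$ and $\mathcal E$ are states $\tau$ and $\sigma$, with $\tau$ subnormalized. For a trivial target, $\mathcal T=\operatorname{Tr}[\Lambda\,\cdot]$ is a test. In these two cases, $J^\varepsilon$ and $-J^\varepsilon$, respectively, reduce to the generalized mutual informations of Ref. [1]:

$$I^{\uparrow,\varepsilon}_{\max}(\rho\|\gamma)=\inf\{\ln t:\ \tau_{SM}\le t\gamma_S\otimes\sigma_M,\ \tau_M\le\sigma_M,\ \delta(\tau,\rho)\le\varepsilon\}, \tag{8}$$

$$I^{\downarrow,\varepsilon}_{\min}(\rho\|\gamma)=\sup\{-\ln\|\operatorname{Tr}_S[\Lambda\gamma_S]\|_\infty:\ 0\le\Lambda\le\mathbb 1,\ \operatorname{Tr}[\Lambda\rho]\ge1-\varepsilon\}. \tag{9}$$

Theorem 4 therefore contains both single-shot theorems of Ref. [1]. The same substitutions give their counterparts for unitary feedback.

**Corollary 5.** *Under QFTOs, the single-shot extractable work is*

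$$\beta^{-1}I^{\downarrow,\varepsilon}_{\min}(\mathcal P[\rho]\,\|\,\gamma).$$

*The single-shot work of formation is $\beta^{-1}$ times the infimum in Eq. (8) restricted to stationary $\tau$. For stationary $\rho$, it equals $\beta^{-1}I^{\uparrow,\varepsilon}_{\max}(\rho\|\gamma)$.*

Without a memory, the extraction formula reduces to the known pinched hypothesis-testing expression [14,15].

***Generalized second law with unitary feedback***—A covariant operation cannot create energy coherence, and by Proposition 1 the link cannot supply it. As in the theory without feedback [5], a small clock on the system's side removes this obstacle. We measure the free energy of a clock $Z$ in a state $\zeta$ by $D_{\max}(\zeta\|\gamma_Z)=\ln\min\{t:\zeta\le t\gamma_Z\}$.

**Theorem 6.** *For all states $\rho_{SM}$ and $\rho'_{S'M'}$, there are clocks $Z_n$ in states $\zeta_n$ with $D_{\max}(\zeta_n\|\gamma_{Z_n})=O(n^{2/3})$ such that, for every $\varepsilon\in(0,1)$,*

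$$\lim_{n\to\infty}\tfrac1nW^\varepsilon_{\rm TO}(\rho^{\otimes n}\otimes\zeta_n\to\rho'^{\otimes n})=\beta^{-1}\big[I(\rho'\|\gamma')-I(\rho\|\gamma)\big]. \tag{10}$$

*No clocks with $D_{\max}=o(n)$ give a lower rate. If $\rho'$ is stationary, and in particular for work extraction, the clock can be omitted.*

The conditional free energy of Ref. [1] thus gives the achievable macroscopic cost under energy-conserving feedback.

***Examples***—Let $S$ have four degenerate levels and let $L$ be a qubit. With $\sigma_s$ the Pauli operators and $|\Phi\rangle$ a Bell state, define

$$U|s\rangle_S|\varphi\rangle_L=\sigma_s|\varphi\rangle_{S_1}\otimes(\mathbb 1\otimes\sigma_s)|\Phi\rangle_{B'L}.$$

This map is unitary because the four Bell states are orthonormal. It obeys Eq. (3), since

$$\operatorname{Tr}_L\big[U(\tfrac{\mathbb 1}{4}\otimes X)U^\dagger\big]=\tfrac14\sum_s\sigma_sX\sigma_s\otimes\tfrac{\mathbb 1}{2}=\tfrac{\mathbb 1}{4}\operatorname{Tr}X .$$

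On the state $\frac14\sum_s|s\rangle\langle s|\otimes\sigma_s|\psi\rangle\langle\psi|\sigma_s$, it leaves $S_1$ pure and so extracts $\beta^{-1}\ln2$. For the tetrahedral choice of $\psi$, classical feedback yields at most $\beta^{-1}\ln(4/3)$ [1]. One three-qubit gate therefore realizes the advantage of quantum feedback.

Next, let $S$ be a qubit with Gibbs weights $g_0>g_1$, and take the state $\sqrt{g_0}\,|00\rangle_{SM}+\sqrt{g_1}\,|11\rangle_{SM}$. At $\varepsilon=0$, the optimal test in Eq. (9) is the support projector. The operator $\operatorname{Tr}_S[\Lambda\gamma_S]$ has norm $g_0^2$ for this state and $g_0$ for its pinched version. The bound of Ref. [1] is therefore $2\beta^{-1}\ln(1/g_0)$, while the optimum under QFTOs is $\beta^{-1}\ln(1/g_0)$, exactly half as large.

***Discussion***—We have identified the channels realizable by energy-conserving quantum feedback with a borrowed battery, and computed their single-shot work cost for every conversion. For stationary states, the limits of Ref. [1] survive a much more restrictive model unchanged. For coherent states, Theorem 4 gives the attainable limit.

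Two qualifications apply. First, as in Ref. [1], we count the work consumed by the system, and not the cost of preparing or resetting the memory and link. Our general construction may deposit much entropy in the link. Minimizing this entropy, and hence the dissipation of a complete cycle, remains open. Second, the baths, batteries, and links are finite but can be large, and we make no claim about circuit complexity.

## Appendices

***Appendix A: Properties of QFTOs***—*Proof of Proposition 1.* Put $A=SB$ and $A'=S'B'$. Equation (2) gives $\operatorname{Tr}e^{-xH_A}=\operatorname{Tr}e^{-xH_{A'}}$ for all real $x$, after cancelling the factor from $L$. Hence $\gamma_A$ and $\gamma_{A'}$ have equal mean energies. Moreover, $U$ maps $\omega=\gamma_A\otimes\gamma_L$ to $\gamma_{A'}\otimes\gamma_L$.

Let $Y=U^\dagger H_LU$. Then $Y-H_L=H_A-U^\dagger H_{A'}U$, so Eq. (3) gives

$$\operatorname{Tr}[(\gamma_A\otimes X)(Y-H_L)]=0\quad\text{for every }X_L.$$

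Choosing $X=\gamma_LH_L$ yields $\operatorname{Tr}[\omega H_LY]=\operatorname{Tr}[\omega H_L^2]$. The action of $U$ on $\omega$ gives $\operatorname{Tr}[\omega Y^2]=\operatorname{Tr}[\omega H_L^2]$. Therefore $\operatorname{Tr}[\omega(Y-H_L)^2]=0$. Since $\omega$ has full rank, $Y=H_L$.

It follows that $UH_A=H_{A'}U$. As $\gamma_B$ is stationary, $\mathcal F$ is covariant. Tracing out $B'$ in Eq. (3) gives Kelvin's principle. ∎

We also need the link between Kelvin's principle and partial transposition. Let $C=\sum_{a,x}|a\rangle\langle x|\otimes c_{ax}$ map $A\otimes L$ to $A\otimes L'$, and define

$$\Theta_C[X]=\operatorname{Tr}_{L'}[C(\mathbb 1_A\otimes X)C^\dagger].$$

Then

$$\langle a'|\Theta_C[X]|a\rangle=\operatorname{Tr}\Big[X\sum_xc_{ax}^\dagger c_{a'x}\Big]=\operatorname{Tr}\big[X\,\langle a|(C^\Gamma)^\dagger C^\Gamma|a'\rangle\big].$$

The Choi operator of $\Theta_C$ is thus the transpose of $(C^\Gamma)^\dagger C^\Gamma$. Consequently,

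$$\Theta_C\le\mathbb 1_A\operatorname{Tr}[\cdot]\iff\|C^\Gamma\|_\infty\le1, \tag{A1}$$

and the two maps are equal exactly when $C^\Gamma$ is an isometry.

***Appendix B: Biunitary dilation***—*Proof of Lemma 3.* Biunitarity is preserved under multiplication by product unitaries on either side. It is also preserved when either factor is enlarged and the identity is added on the new subspace. It therefore suffices to construct one biunitary, within the stated dimensions, that has $C$ as a block between product subspaces.

*Step 1: Symmetrization.* Regard $C_1=|1\rangle\langle0|\otimes C$ as an operator on $A_0\otimes(L\oplus L')$, where $A_0=\mathbb C^2\otimes A$. From now on $\Gamma$ transposes the whole first factor. Set

$$D_1=C_1+C_1^\dagger+C_1^\Gamma+(C_1^\Gamma)^\dagger .$$

The first two terms couple the sector $(0,L)$ with $(1,L')$. The last two couple $(1,L)$ with $(0,L')$. These four sectors are mutually orthogonal, so $\|D_1\|_\infty\le1$. Also $D_1=D_1^\dagger=D_1^\Gamma$.

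Put $L_0=(L\oplus L')\otimes\mathbb C^2$ and $|v\rangle=(|0\rangle+i|1\rangle)/\sqrt2$. With a bar denoting complex conjugation, define

$$D=D_1\otimes|v\rangle\langle v|+\overline{D_1}\otimes|\bar v\rangle\langle\bar v| .$$

Since $v\perp\bar v$, this is a real symmetric contraction on $A_0\otimes L_0$. It satisfies $D^\Gamma=D$ and has $C$ as a block.

*Step 2: Completion.* Diagonalize $D=\sum_{j=1}^Nc_j|\psi_j\rangle\langle\psi_j|$ in a real orthonormal basis, where $N=|A_0||L_0|$. Write $|\psi_j\rangle=\sum_{a,l}\psi_j^{al}|a\rangle|l\rangle$ and define

$$s_j=\sqrt{1-c_j^2},\qquad G_j=s_j\sum_{a,l}\psi_j^{al}\,|l\rangle\langle a| .$$

Each $G_j:A_0\to L_0$ is a real contraction, because its Hilbert–Schmidt norm is $s_j$.

Enlarge the factors to $A_0\oplus\mathbb C^N$ and $L_0\oplus\mathbb C^N$. Their tensor product is the orthogonal sum of three kinds of subspace, on which we define $U$ as follows.

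(i) On $(A_0\otimes L_0)\oplus\operatorname{span}\{|jj\rangle\}_j$, let $U$ be

$$D+\sum_js_j\big(|\psi_j\rangle\langle jj|+|jj\rangle\langle\psi_j|\big)-\sum_jc_j|jj\rangle\langle jj| .$$

(ii) For each $j$, on $(A_0\otimes|j\rangle)\oplus(|j\rangle\otimes L_0)$, let $U$ be

$$\begin{pmatrix}-\sqrt{\mathbb 1-G_j^{\mathsf T}G_j}&G_j^{\mathsf T}\\ G_j&\sqrt{\mathbb 1-G_jG_j^{\mathsf T}}\end{pmatrix}.$$

(iii) On $\operatorname{span}\{|ij\rangle:i\ne j\}$, let $U$ be the identity.

Block (i) is a direct sum of $2\times2$ reflections. Each block (ii) is symmetric and squares to the identity, since $G_j\sqrt{\mathbb 1-G_j^{\mathsf T}G_j}=\sqrt{\mathbb 1-G_jG_j^{\mathsf T}}\,G_j$. Hence $U$ is unitary.

*Step 3: Partial transposition.* We have

$$\big(s_j|\psi_j\rangle\langle jj|\big)^\Gamma=s_j\sum_{a,l}\psi_j^{al}\,|j\rangle\langle a|\otimes|l\rangle\langle j| ,$$

which is the lower-left entry $G_j$ of block (ii). Thus $\Gamma$ exchanges the off-diagonal terms of (i) with those of (ii). The term $D$ is invariant by Step 1. Every remaining term is a product operator whose first factor is real symmetric, and so is invariant. Hence $U^\Gamma=U$, and $U$ is biunitary.

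With $m=|L|+|L'|$, the two factors have dimensions $2|A|+4|A|m$ and $2m+4|A|m$. Both are at most $6|A|m$. ∎

***Appendix C: Realization of covariant QFGOs***—*Proof of Theorem 2, achievability.* Let $\mathcal N=\mathcal F\circ\mathcal E$ be a covariant QFGO.

*Step 1: Kraus operators.* Conjugate $\mathcal F$ by the time evolutions of $S$ and $S'$ and average over time. This preserves Kelvin's principle and leaves $\mathcal N$ unchanged, so we may assume that $\mathcal F$ is covariant.

Put $Q=SS'$ and $\hat{\mathcal F}_{QL\to Q}=\gamma_S\otimes(\mathcal F\circ\operatorname{Tr}_{S'})$. This channel is covariant and obeys Kelvin's principle for $\gamma_Q=\gamma_S\otimes\gamma'_{S'}$. It suffices to realize $\hat{\mathcal F}$, counting the input $S'$ as part of $B$ and the output $S$ as part of $B'$.

By covariance, the Choi operator of $\hat{\mathcal F}$ commutes with $H_Q\otimes\mathbb 1-\mathbb 1\otimes H_Q^{\mathsf T}$. A joint eigenbasis gives Kraus operators $F_e:QL\to Q$ with

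$$H_QF_e=F_e(H_Q-\omega_e).$$

Then $F_e\gamma_Q=e^{-\beta\omega_e}\gamma_QF_e$, so Kelvin's principle becomes

$$\sum_ee^{-\beta\omega_e}F_e(\mathbb 1_Q\otimes X)F_e^\dagger=\mathbb 1_Q\operatorname{Tr}X . \tag{C1}$$

*Step 2: The bath.* We use exponentially growing degeneracies, as in Ref. [4]. Let $\Omega$ be the set of nonzero values of $\omega_e$. Fix an integer $R\ge1$ and put $\mu=1+1/R$.

The bath $B_0$ has mutually orthogonal sectors labeled by $j\in\{0,\dots,R\}^\Omega$. Sector $j$ has projector $\Pi_j$, energy $E_j=\sum_{\omega\in\Omega}\omega j_\omega$, and dimension $g_j=\lceil ge^{\beta E_j}\rceil$. Take $g$ large enough that $g_j\le\mu ge^{\beta E_j}$ for all $j$. If $\Omega$ is empty, take instead a trivial bath and $\mu=1$.

Call $j$ *interior* if all its coordinates are below $R$, and let $\Pi_{\rm int}$ project onto the interior sectors. Let $u_e$ be the unit vector associated with $\omega_e$, or zero if $\omega_e=0$. Each sector has Gibbs probability at most $\mu(R+1)^{-|\Omega|}$. Therefore, for interior $j$,

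$$\frac{g_j}{g_{j+u_e}}\le\mu e^{-\beta\omega_e},\qquad q:=\frac{\operatorname{Tr}[\Pi_{\rm int}\gamma_{B_0}]}{\mu}\ge1-\frac{|\Omega|+1}{R}. \tag{C2}$$

*Step 3: A contraction.* Put $A=QB_0$ and define $C:A\otimes L\to A\otimes L'$ by

$$C=\frac1{\sqrt\mu}\sum_e\sum_{j\text{ interior}}\frac{1}{\sqrt{g_{j+u_e}}}\sum_{b,b'}F_e\otimes|b'\rangle\langle b|\otimes|e,b,b'\rangle_{L'} .$$

Here $b$ and $b'$ run over orthonormal bases of sectors $j$ and $j+u_e$, and the vectors $|e,b,b'\rangle$ are orthonormal. In every term the bath gains the energy that $Q$ loses, so $C$ commutes with $H_A$.

Orthonormality of the labels gives $C^\dagger C=\mu^{-1}\Pi_{\rm int}\le\mathbb 1$. It also gives

$$\Theta_C[X]=\frac1\mu\sum_e\sum_{j\text{ interior}}\frac{g_j}{g_{j+u_e}}\,F_e(\mathbb 1_Q\otimes X)F_e^\dagger\otimes\Pi_{j+u_e}.$$

For each $e$, we have $\sum_j\Pi_{j+u_e}\le\mathbb 1$. Equations (C1) and (C2) then imply $\Theta_C\le\mathbb 1_A\operatorname{Tr}[\cdot]$. By Eq. (A1), $\|C^\Gamma\|_\infty\le1$.

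*Step 4: The unitary.* Take the transpose in an energy eigenbasis. Then $C=\bigoplus_EC_E$ over the energy shells $A_E$ of $A$, and each $C_E$ satisfies the hypotheses of Lemma 3.

Choose a battery $K$ and a link $\hat L\supseteq L,L'$ large enough for all shells at once. The lemma gives biunitaries $U_E$ on $(K\otimes A_E)\otimes\hat L$ whose block from $|0\rangle\otimes A_E\otimes L$ to $|0\rangle\otimes A_E\otimes L'$ is $C_E$.

Set $U=\bigoplus_EU_E$ and $H_{\hat L}=0$. Equation (2) holds by construction. The Gibbs state of $KA$ is proportional to the identity on each shell, so the equality case of Eq. (A1) gives Eq. (3). The controller applies $\mathcal E$ and embeds $L$ into $\hat L$. This defines a QFTO.

*Step 5: The error.* Let $\xi$ be any state of $QL$ and a reference. Apply $U$ to $|0\rangle\langle0|_K\otimes\xi\otimes\gamma_{B_0}$, and project onto $|0\rangle_K$ and $L'$. The result is $|0\rangle\langle0|\otimes C(\xi\otimes\gamma_{B_0})C^\dagger$, and

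$$\operatorname{Tr}_{B_0L'}\big[C(\xi\otimes\gamma_{B_0})C^\dagger\big]=q\,\hat{\mathcal F}[\xi].$$

The projection thus succeeds with probability $q$. After purification, the unprojected vector and the normalized projected vector have overlap $\sqrt q$. Their trace distance is $\sqrt{1-q}$, so Eq. (4) holds with $\eta=\sqrt{(|\Omega|+1)/R}$. This vanishes as $R\to\infty$.

For trivial Hamiltonians, $\Omega$ is empty and $q=1$, so the realization is exact. ∎

The converse uses the following observation. Let $\mathcal M_{S_0SM\to S_1S'M'}$ be a QFGO, with marginal channel $\mathcal E$ as in (R1). Define its *success branch*

$$\mathcal T[\cdot]=\langle0|_{S_1}\,\mathcal M\big[|0\rangle\langle0|_{S_0}\otimes\cdot\big]\,|0\rangle_{S_1}. \tag{C3}$$

The first condition in (R1) gives Eq. (5a). The second, together with $|0\rangle\langle0|\le\mathbb 1_{S_0}$, gives Eq. (5b) with $t=|S_0|/|S_1|$. If $\mathcal M$ is covariant, so is $\mathcal T$.

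*Proof of Theorem 2, converse.* The success branches of the QFTOs in Eq. (4) converge to $\mathcal N$ as $\eta\to0$. By Proposition 1 they are covariant, and they satisfy Eqs. (5a) and (5b) with $t=1$.

Pass to a subsequence along which $\mathcal E$ converges. In the limit, both sides of each inequality are trace preserving, so both inequalities are equalities. By (R1), $\mathcal N$ is a covariant QFGO. ∎

***Appendix D: Single-shot work costs***—Equation (5a) confines $(\mathcal T,\mathcal E)$ to a compact set, and all the constraints are closed. Hence $J^{\varepsilon+\eta}\to J^\varepsilon$ and $J^{\varepsilon+\eta}_{\rm cov}\to J^\varepsilon_{\rm cov}$ as $\eta\downarrow0$.

*Proof of Eq. (6), optimality.* Take a QFGO with error at most $\varepsilon$, and let $\mathcal T$ be its success branch (C3). Pinching the output battery into $|0\rangle$ and its complement shows that the error is at least

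$$\tfrac12\big(\|\mathcal T[\rho]-\rho'\|_1+1-\operatorname{Tr}\mathcal T[\rho]\big)=\delta(\mathcal T[\rho],\rho').$$

Thus Eqs. (5) hold with $t=|S_0|/|S_1|$, and $\beta W^\varepsilon_{\rm GO}\ge J^\varepsilon$. For a QFTO, $\mathcal T$ is covariant. Applying the same argument at error $\varepsilon+\eta$ and letting $\eta\downarrow0$ gives $\beta W^\varepsilon_{\rm TO}\ge J^\varepsilon_{\rm cov}$. ∎

*Proof of Eq. (6), achievability.* Let $(t,\mathcal T,\mathcal E)$ satisfy Eqs. (5). Choose battery dimensions $d_0,d_1\ge2$ with $d_0/d_1\ge t$ arbitrarily close to $t$. The map $\mathcal T^\perp=\operatorname{Tr}_S\otimes\mathcal E-\operatorname{Tr}_{S'}\circ\mathcal T$ is completely positive by Eq. (5a). Define

$$\mathcal N_0=|0\rangle\langle0|_{S_1}\otimes\mathcal T+\frac{\mathbb 1-|0\rangle\langle0|}{d_1-1}\otimes\gamma'\otimes\mathcal T^\perp ,$$

$$\mathcal N_1[\cdot]=\frac1{d_0-1}\Big(\frac{d_0}{d_1}\,\mathbb 1_{S_1}\otimes\gamma'\otimes\mathcal E[\cdot]-\mathcal N_0[\gamma\otimes\cdot]\Big).$$

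The block of $\mathcal N_1$ on $|0\rangle_{S_1}$ is completely positive by Eq. (5b). The complementary block is completely positive because $\mathcal T^\perp[\gamma\otimes\cdot]\le\mathcal E$ and $d_0/d_1\ge1/(d_1-1)$.

Let $\mathcal N$ measure $S_0$, apply $\mathcal N_0$ if the outcome is $0$, and apply $\mathcal N_1\circ\operatorname{Tr}_S$ otherwise. Both branches have marginal $\operatorname{Tr}_S\otimes\mathcal E$ on $M'$. Moreover,

$$\mathcal N\Big[\frac{\mathbb 1}{d_0}\otimes\gamma\otimes\cdot\Big]=\frac{\mathbb 1}{d_1}\otimes\gamma'\otimes\mathcal E[\cdot].$$

By (R1), $\mathcal N$ is a QFGO. Its error is $\delta(\mathcal T[\rho],\rho')\le\varepsilon$ and its cost is $\beta^{-1}\ln(d_0/d_1)$. This proves the first equality.

If $\mathcal T$ is covariant, so is $\mathcal N$. Theorem 2 then supplies, for every $\eta>0$, a QFTO with error at most $\varepsilon+\eta$ and batteries $KS_0$ and $KS_1$. The cost is unchanged, which proves the second equality. ∎

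*Proof of Eq. (7).* Let $\rho'$ be stationary. If $\mathcal T$ is covariant, time averaging gives $\mathcal T[\mathcal P[\rho]]=\mathcal P'[\mathcal T[\rho]]$. Since $\delta$ contracts under $\mathcal P'$, a covariant triple feasible for $\rho\to\rho'$ is feasible for $\mathcal P[\rho]\to\rho'$.

Conversely, let $(t,\mathcal T,\mathcal E)$ be feasible for $\mathcal P[\rho]\to\rho'$. The map $\mathcal P'\circ\mathcal T\circ\mathcal P$ is covariant. It satisfies Eqs. (5) for $\rho\to\rho'$ with the same $t$ and $\mathcal E$, because the pinchings preserve the trace and fix $\gamma$, $\gamma'$, and $\rho'$. ∎

***Appendix E: Asymptotic work costs***—Write $\rho_n=\rho^{\otimes n}$ and $\rho'_n=\rho'^{\otimes n}$.

*Proof of Theorem 6, optimality.* For any clock state $\zeta$, take $\mathcal T=\mathrm{id}\otimes\zeta$ and $\mathcal E=\mathrm{id}$ in Eqs. (5). This shows that $\beta W^0_{\rm GO}(\rho_n\to\rho_n\otimes\zeta)\le D_{\max}(\zeta\|\gamma_Z)$. Theorem 4 gives $W_{\rm TO}\ge W_{\rm GO}$, so by (R2),

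$$W^\varepsilon_{\rm TO}(\rho_n\otimes\zeta\to\rho'_n)\ge W^\varepsilon_{\rm GO}(\rho_n\to\rho'_n)-\beta^{-1}D_{\max}(\zeta\|\gamma_Z).$$

The lower bound on the rate follows from (R3). ∎

*Proof of achievability with a clock.* Shift $H_S$ and $H_{S'}$ so that their eigenvalues are positive. This changes neither the Gibbs states nor the time evolutions. Let $E_1,\dots,E_r$ be the distinct eigenvalues that occur in either.

Let $N_i$ count the copies of $S$ with energy $E_i$. For $\theta\in[-\pi,\pi]^r$, let $\mathcal V_\theta$ be conjugation by $e^{-i\sum_i\theta_iN_i}$, and define $\mathcal V'_\theta$ likewise for $S'$. Evolution for a time $\tau$ corresponds to $\theta_i=E_i\tau$ modulo $2\pi$.

The clock has basis $|k\rangle$ for $k\in\{0,\dots,R-1\}^r$, with energies $\sum_ik_iE_i$. Put

$$|\phi_\theta\rangle=R^{-r/2}\sum_ke^{-ik\cdot\theta}|k\rangle,\qquad\zeta=|\phi_0\rangle\langle\phi_0| .$$

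Bounding the smallest Gibbs weight gives

$$D_{\max}(\zeta\|\gamma_Z)\le r\ln R+\beta R\sum_iE_i .$$

Take a QFGO $\mathcal F\circ\mathcal E$, batteries included, that converts $\rho_n$ to $\rho'_n$ with error $\varepsilon/2$ and cost within $\beta^{-1}$ of optimal. Replace its control operation by

$$\widetilde{\mathcal F}[\cdot]=\int\frac{R^r\,d\theta}{(2\pi)^r}\;\big(\mathcal V'_\theta\circ\mathcal F\circ\mathcal V_{-\theta}\big)\big[\langle\phi_\theta|\cdot|\phi_\theta\rangle\big].$$

The operators $R^r|\phi_\theta\rangle\langle\phi_\theta|\,d\theta/(2\pi)^r$ form a measurement, so $\widetilde{\mathcal F}$ is a channel. It obeys Kelvin's principle because the rotations fix the Gibbs states. A shift of the integration variable shows that it is covariant.

On the clock state $\zeta$, each $\theta_i\in[-\pi,\pi]$ has density

$$\frac{\sin^2(R\theta_i/2)}{2\pi R\sin^2(\theta_i/2)}\le\frac{\pi}{2R\theta_i^2}.$$

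Hence $\max_i|\theta_i|>a$ has probability at most $r\pi/(Ra)$.

Suppose instead that $\max_i|\theta_i|\le a$. In $\rho_n$, the observable $\sum_i\theta_iN_i$ is a sum of $n$ independent terms bounded by $a$, so its standard deviation is at most $a\sqrt n$. Applying $|e^{ix}-1|\le|x|$ to the centered observable on a purification gives $\delta(\mathcal V_{-\theta}[\rho_n],\rho_n)\le a\sqrt n$. The same bound holds for $\mathcal V'_\theta$ and $\rho'_n$.

The total error is therefore at most

$$\frac\varepsilon2+2a\sqrt n+\frac{r\pi}{Ra}.$$

With $R=\lceil n^{2/3}\rceil$ and $a=n^{-7/12}$, this is below $\varepsilon$ for large $n$, and $D_{\max}(\zeta\|\gamma_Z)=O(n^{2/3})$. Theorem 2 and (R3) now give Eq. (10). ∎

*Proof of achievability for stationary targets.* Let $\mathcal P$ now be the pinching for the total Hamiltonian of $n$ copies. It has $v\le(n+1)^{|S|}$ blocks. Equation (7), (R2), and the extraction case of Theorem 4 give

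$$W^\varepsilon_{\rm TO}(\rho_n\to\rho'_n)\le W^{\varepsilon/2}_{\rm GO}(1\to\rho'_n)-\beta^{-1}I^{\downarrow,\varepsilon/2}_{\min}(\mathcal P[\rho_n]\,\|\,\gamma^{\otimes n}), \tag{E1}$$

where $1$ denotes the trivial state.

Choose $\kappa\in(0,\frac12)$ with $(\sqrt{1-\kappa}-\sqrt\kappa)^2\ge1-\varepsilon/2$. Let $\Lambda$ be optimal in Eq. (9) for $\rho_n$ at error $\kappa$. Let $\Pi$ project onto the eigenspaces of $\mathcal P[\Lambda]$ with eigenvalue above $\kappa/v$. Then $\mathcal P[\Pi]=\Pi$ and $\Pi\le(v/\kappa)\mathcal P[\Lambda]$, so

$$\operatorname{Tr}_{S^n}[\Pi\gamma^{\otimes n}]\le\frac v\kappa\operatorname{Tr}_{S^n}[\Lambda\gamma^{\otimes n}].$$

The pinching inequality $\Lambda\le v\mathcal P[\Lambda]$ [21] gives $\|\Lambda^{1/2}(\mathbb 1-\Pi)\|_\infty\le\sqrt\kappa$. For a purification $|\psi\rangle$ of $\rho_n$, it follows that

$$\sqrt{1-\kappa}\le\|\Lambda^{1/2}\psi\|\le\|\Pi\psi\|+\sqrt\kappa .$$

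Thus $\operatorname{Tr}[\Pi\,\mathcal P[\rho_n]]=\operatorname{Tr}[\Pi\rho_n]\ge1-\varepsilon/2$. Using $\Pi$ as a test gives

$$I^{\downarrow,\varepsilon/2}_{\min}(\mathcal P[\rho_n]\,\|\,\gamma^{\otimes n})\ge I^{\downarrow,\kappa}_{\min}(\rho_n\|\gamma^{\otimes n})-\ln\frac v\kappa .$$

Since $\ln v=O(\ln n)$, substituting into Eq. (E1) and applying (R3) to both terms gives the rate in Eq. (10) without a clock. ∎
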